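\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{A short proof of well-posedness\\ for Musiela's SPDE with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Marinelli's theorem on the local
well-posedness of Musiela's equation with infinite dimensional L\'evy
noise. The proof also shows that the solution is global, and that the
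moment condition on the L\'evy measure can be dropped.
\medskip\par\noindent
\emph{2020 Mathematics Subject Classification:} 60G51, 60H15, 91G30.
\smallskip\par\noindent
\emph{Keywords and phrases:} HJM model, forward rates, L\'evy
processes, stochastic convolutions, interpolation inequalities.
\end{abstract}

\section{Introduction}
The purpose of this note is to simplify the proof of the main theorem
of Marinelli \cite{Mar}. That theorem concerns Musiela's equation
\begin{equation}\label{eq:mus}
du(t,x)=\big[u_x(t,x)+f(t,u(t))(x)\big]\,dt
        +\ip{\sigma(t,x,u(t,x))}{dM(t)}
\end{equation}
for the forward rate $u(t,x)$, where $x\geq0$ is the time to maturity,
$M$ is a L\'evy martingale in a Hilbert space, and $f$ is the drift
imposed by absence of arbitrage. It says that, for every $p\geq2$, the
equation is locally well posed in a weighted Sobolev space $H$, with
respect to the norm $(\E\sup_t|u(t)|_H^p)^{1/p}$.

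The proof in \cite{Mar} differentiates the L\'evy--Khintchine formula
to control the drift. It obtains an $L_p$ estimate for stochastic
integrals from the L\'evy--It\^o decomposition and repeated use of
Burkholder's inequality, and passes to stochastic convolutions through
Sz.-Nagy's dilation theorem, as in \cite{HauSei}. The simplest variant
we know from the literature replaces the use of Burkholder's inequality
by Novikov's argument \cite{Nov}, which applies It\^o's formula with
jumps to the $p$-th power of the norm (see the survey \cite{MR}), and
leaves the other steps as they are.

Our proof needs none of these tools, and the L\'evy measure does not
appear in it. Beyond the $L_2$ stochastic integral, the only martingale
result we use is Doob's inequality. There are three simplifications.
\begin{enumerate}
\item The exponential moment assumed in order to define the drift gives
all the information we need on the noise. The Laplace exponent is
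smooth by the exponential series, and the $L_p$ estimate follows from
$|y|^p\lesssim\cosh y-1$ and a recursion for step processes.
\item A weighted $L_2$ norm is an unweighted one over the region under
the graph of the weight. The shift semigroup is therefore dilated by
ordinary translations of the plane.
\item Each coefficient is handled by a pointwise inequality. One
integration by parts shows, in addition, that the drift grows
linearly, although it looks quadratic. Hence solutions do not explode.
\end{enumerate}

Global existence was left open in \cite{Mar}. It is proved in
\cite{FilTap,FTT} for volatilities that are bounded and globally
Lipschitz in the norm of $H$, which the present hypotheses do not
imply. Barski and Zabczyk \cite{BZ} study positive solutions for scalar
noise, under different assumptions. Their global results for general
volatilities exclude Brownian components and negative jumps. For
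further results on locally Lipschitz coefficients, see \cite{FPT}. The
ideas we borrow are credited where they are used.

Section \ref{sec:mr} gives the hypotheses and the theorem. The
estimates on the noise are in section \ref{sec:aux}, and the proof is
completed in section \ref{sec:proof}. Section \ref{sec:ex} contains two
examples that clarify the statement and are not used in the proof.

We end the introduction by fixing notation. The weight
$\alpha:\R_+\to[1,\infty)$ is increasing, of class $C^1$, and satisfies
$\alpha^{-1/3}\in L_1(\R_+)$. For a function $\phi$ on $\R_+$ with
values in a Hilbert space, $|\phi|$ is its pointwise norm, $|\phi|_1$
and $|\phi|_\infty$ are its $L_1$ and $L_\infty$ norms, and
$|\phi|_\alpha^2:=\int_0^\infty|\phi|^2\alpha\,dx$. Hilbert spaces are
real and separable, $B_r(E)$ is the closed ball of radius $r$ about the
origin of $E$, and $\cL_2(K,E)$ is the space of Hilbert--Schmidt
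operators, with norm $|\cdot|_2$. Indicator functions are denoted by
$\chi$. We write $a\lesssim b$ for $a\leq Nb$, where $N$ depends only on
$p$, $T$, $\alpha$ and the quantities $r,\delta,C,\beta,\gamma$
introduced below.

\section{Setting and main result}\label{sec:mr}
Let $H$ be the space of locally absolutely continuous functions
$\phi:\R_+\to\R$ with $|\phi'|_\alpha<\infty$ (see
\cite[sect.~5.1]{Fil}). The Cauchy--Schwarz inequality and the
monotonicity of $\alpha$ give, also for vector valued $\phi$,
\begin{equation}\label{eq:decay}
\int_x^\infty|\phi'|
\leq|\phi'|_\alpha\Big(\alpha(x)^{-2/3}\int_x^\infty\alpha^{-1/3}\Big)^{1/2}
\lesssim|\phi'|_\alpha\,\alpha(x)^{-1/3}.
\end{equation}
Thus $\phi(\infty)$ exists. Following \cite{Teh}, we use the Hilbert
norm
\[
|\phi|_H^2:=\phi(\infty)^2+|\phi'|_\alpha^2 .
\]
By (\ref{eq:decay}), $|\phi|_\infty\lesssim|\phi|_H$, and this norm is
equivalent to the one in \cite{Mar}, which has $\phi(0)$ in place of
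$\phi(\infty)$. The shifts $e^{tA}\phi:=\phi(\cdot+t)$ are contractions
of $H$. We set $H_0:=\{\phi\in H:\phi(\infty)=0\}$.

Fix $T>0$, a Hilbert space $K$ with orthonormal basis $(e_k)$, and a
filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\P)$
satisfying the usual conditions. Let $M$ be a $K$-valued L\'evy process
with respect to $(\mathcal F_t)$ which is a square integrable
martingale. As in \cite{Mar}, we assume that for some $r>0$, $\delta>1$
and $C$,
\begin{equation}\label{eq:exp}
\E e^{|\ip{\zeta}{M(1)}|}<C\qquad\forall\zeta\in B_{\delta r}(K),
\end{equation}
and we put $\psi(\zeta):=\log\E e^{\ip{\zeta}{M(1)}}$. The volatility
$\sigma:\Omega\times[0,T]\times\R_+\times\R\to K$ is measurable for the
product of the predictable and Borel $\sigma$-algebras. It satisfies
the other standing assumption of \cite{Mar}: almost surely,
\begin{equation}\label{eq:ball}
\int_0^x\sigma(t,y,u(y))\,dy\in B_r(K)
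\qquad\forall t\in[0,T],\ x\geq0,\ u\in H.
\end{equation}
For $u\in H$ and $z\in K$ we define
\begin{gather*}
\Sigma(t,u):=\sigma(t,\cdot,u(\cdot)),\qquad
B(t,u)z:=\ip{\Sigma(t,u)}{z},\qquad f(t,u):=g(\Sigma(t,u)),\\
g(\nu)(x):=\Big\langle\nu(x),\,D\psi\Big(-\int_0^x\nu(y)\,dy\Big)\Big\rangle .
\end{gather*}
The sign of $g$ is that of \cite{Mar}. The proof applies without change
to $-g$, which is the drift in \cite{FilTap}.

\begin{defi}
Let $u_0$ be an $\mathcal F_0$-measurable $H$-valued random variable. A
local mild solution of (\ref{eq:mus}) with datum $u_0$ is a pair
$(u,\tau)$, where $\tau\leq T$ is a stopping time, $u$ is a predictable
$H$-valued process with $\int_0^\tau|u|_H^2\,dt<\infty$ a.s., and
\[
u(t)=e^{tA}u_0+\int_0^t\chi_{[0,\tau]}(s)\,e^{(t-s)A}
\big[f(s,u(s))\,ds+B(s,u(s))\,dM(s)\big]
\]
for almost all $(\omega,t)$ with $t\leq\tau(\omega)$. If $\tau=T$, we
call $u$ a mild solution.
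\end{defi}

By propositions \ref{prop:conv} and \ref{prop:coef} below, the
right-hand side is well defined and has a modification which is left
continuous with right limits. Replacing $u$ by this modification does
not affect the integrals. We always take solutions in this version, so
that almost surely the equation holds for all $t\leq\tau$.

\begin{defi}
For $p\geq2$, $\mathbb H_p(T)$ is the Banach space of predictable
$H$-valued processes with
$\|u\|_p^p:=\E\sup_{t\leq T}|u(t)|_H^p<\infty$.
\end{defi}

\begin{thm}\label{thm:main}
Let $p\geq2$ and $\E|u_0|_H^p<\infty$. Suppose that there are
$\beta:\R_+\to\ell_2$ with $|\beta|_\alpha<\infty$ and
$\gamma\in\ell_2$ such that, almost surely and for every $k$, the
functions $\sigma^k:=\ip{\sigma}{e_k}$ satisfy
\begin{itemize}
\item[\rm(i)] $\sigma^k\in C^{0,1,2}([0,T]\times\R_+\times\R)$;
\item[\rm(ii)] $|\sigma^k_x(t,x,u)-\sigma^k_x(t,x,v)|\leq\beta^k(x)|u-v|$
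for a.a.\ $(t,x)$ and all $u,v\in\R$;
\item[\rm(iii)] $|\sigma^k_u|+|\sigma^k_{uu}|\leq\gamma^k$ almost
everywhere;
\item[\rm(iv)] $|\sigma_x(t,\cdot,0)|_\alpha\leq C$ for a.a.\ $t$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[\rm(a)] Equation (\ref{eq:mus}) has a mild solution
$u\in\mathbb H_p(T)$, and $\|u\|_p^p\lesssim1+\E|u_0|_H^p$.
\item[\rm(b)] Every local mild solution $(\tilde u,\tau)$ with datum
$u_0$ agrees with $u$ on $[0,\tau]$.
\item[\rm(c)] Let $v$ be the solution with datum $v_0$, where
$\E|v_0|_H^p<\infty$. If $R>0$ and $\tau\leq T$ is a stopping time with
$\int_0^\tau(1+|u|_H+|v|_H)^{2p}\,dt\leq R$ a.s., then
\begin{equation}\label{eq:dep}
\E\sup_{t\leq\tau}|u(t)-v(t)|_H^p\leq Ne^{NR}\,\E|u_0-v_0|_H^p .
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
This contains the main result of \cite{Mar} (theorem 2.6 in the arXiv
version), where it is also assumed that the L\'evy measure $m$ of $M$
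satisfies $\int_K|x|^q\,m(dx)<\infty$ for $2\leq q\leq p$. The case
$p=2$ contains theorem 2.3 there.

The meaning of Lipschitz dependence for local solutions is not spelled
out in \cite{Mar}. The localization invoked there gives a Lipschitz
estimate up to the first time $u$ or $v$ leaves a ball $B_\rho(H)$,
with a constant depending on $\rho$. This is (c) with
$R=T(1+2\rho)^{2p}$. Alternatively, $R=1$ gives a single constant for
all data, valid up to an a.s.\ positive stopping time. A single
constant for all data on the whole of $[0,T]$ does not exist in
general, as we show in section \ref{ssec:poisson}.
\end{rmk}

\section{Auxiliary results}\label{sec:aux}
We begin with two consequences of (\ref{eq:exp}).

\begin{prop}\label{prop:psi}
The maps $D\psi$ and $D^2\psi$ are bounded and Lipschitz on $B_r(K)$.
\end{prop}
\begin{proof}
Put $X:=M(1)$ and $\Phi(\zeta):=\E e^{\ip{\zeta}{X}}$. Let
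$\varepsilon:=\delta r-|\zeta|>0$. For $|h|\leq\varepsilon$,
\[
\sum_{n\geq0}\frac1{n!}\,\E\big[|\ip{h}{X}|^ne^{\ip{\zeta}{X}}\big]
\leq\Phi(\zeta+h)+\Phi(\zeta-h)\leq2C .
\]
By H\"older's inequality, the $n$-linear form
$\E[\ip{h_1}{X}\cdots\ip{h_n}{X}e^{\ip{\zeta}{X}}]$ thus has norm at
most $2Cn!\,\varepsilon^{-n}$. Expanding $e^{\ip hX}$ in
$\Phi(\zeta+h)$, we see that $\Phi$ is analytic near $\zeta$ and that
these forms are its derivatives at $\zeta$. On $B_r(K)$ we have
$\varepsilon\geq(\delta-1)r$, and $\Phi\geq1$ by Jensen's inequality.
So each derivative of $\psi=\log\Phi$ is bounded on this convex set.
\end{proof}

Let $E$ be a Hilbert space and $F$ a predictable $\cL_2(K,E)$-valued
process with $\int_0^T|F|_2^2\,dt<\infty$ a.s. We take for granted the
construction of $\int_0^\cdot F\,dM$ (see \cite{Met} or
\cite[ch.~8]{PZ}). It is an adapted c\`adl\`ag process without fixed
times of discontinuity, and stopping it at $\tau$ amounts to replacing
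$F$ by $\chi_{[0,\tau]}F$. If $F\in L_2(\P\otimes dt)$, it is a square
integrable martingale which depends continuously on $F$.

\begin{lemma}\label{lem:max}
For every $p\geq2$,
\[
\E\sup_{t\leq T}\Big|\int_0^tF\,dM\Big|^p\lesssim\E\int_0^T|F|_2^p\,dt .
\]
\end{lemma}
\begin{proof}
Let $q\in\{2,p\}$ and $t\leq T$. A real L\'evy process $L$ with
$\E e^{L(1)}<\infty$ satisfies $\E e^{L(t)}=(\E e^{L(1)})^t$
\cite[thm.~25.17]{Sato}. Since $|y|^q\lesssim\cosh y-1$ on $\R$, for
$|\zeta|=r$ we get
\[
\E|\ip{\zeta}{M(t)}|^q\lesssim\E\cosh\ip{\zeta}{M(t)}-1\leq C^t-1\lesssim t .
\]
Let $S\in\cL_2(K,E)$ and let $(h_i)$ be an orthonormal basis of $E$.
Homogeneity and the triangle inequality in $L_{q/2}(\Omega)$ yield
\begin{equation}\label{eq:incr}
\E|SM(t)|^q\leq\Big(\sum_i\big(\E|\ip{S^*h_i}{M(t)}|^q\big)^{2/q}\Big)^{q/2}
\lesssim t\,|S|_2^q .
\end{equation}

Suppose now that $F=\sum_jF_j\chi_{(t_j,t_{j+1}]}$, where
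$0=t_0<\dots<t_n=T$ and $F_j$ is bounded and
$\mathcal F_{t_j}$-measurable. Put $Y_j:=\int_0^{t_j}F\,dM$ and
$\Delta_j:=t_{j+1}-t_j$. The second derivative of $y\mapsto|y|^p$ has
norm at most $p(p-1)|y|^{p-2}$, so
\[
|y+z|^p\leq|y|^p+p|y|^{p-2}\ip yz+N\big(|y|^{p-2}|z|^2+|z|^p\big).
\]
Take $y=Y_j$ and $z=F_j(M(t_{j+1})-M(t_j))$, and condition on
$\mathcal F_{t_j}$. The linear term vanishes, and (\ref{eq:incr}) gives
\begin{align*}
\E|Y_{j+1}|^p
&\leq\E|Y_j|^p+N\Delta_j\,\E\big(|Y_j|^{p-2}|F_j|_2^2+|F_j|_2^p\big)\\
&\leq(1+N\Delta_j)\,\E|Y_j|^p+2N\Delta_j\,\E|F_j|_2^p .
\end{align*}
Hence $\E|\int_0^TF\,dM|^p\leq2Ne^{NT}\,\E\int_0^T|F|_2^p\,dt$. Such
step processes are dense among the predictable processes in
$L_p(\P\otimes dt)$, so the bound extends to all of them by
$L_2$-continuity and Fatou's lemma. Doob's inequality finishes the
proof.
\end{proof}

\begin{rmk}
The recursion is a discrete form of Novikov's argument \cite{Nov,MR}.
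Inequality (\ref{eq:incr}) reflects the classical fact that
Hilbert--Schmidt operators turn weak moments into strong ones. For
exponents up to $2$, Kosmala and Riedle \cite{KR} use this fact to
integrate against cylindrical L\'evy processes.
\end{rmk}

We pass to convolutions by a dilation, an idea due to Hausenblas and
Seidler \cite{HauSei}. For exponential weights, an explicit shift group
on curves indexed by $\R$ is used in \cite{FTT}. The construction below
is unitary and works for every increasing weight.

\begin{prop}\label{prop:conv}
Let $\xi$ be $H$-valued and $\mathcal F_0$-measurable. Let $a$ and $F$
be predictable, with values in $H_0$ and $\cL_2(K,H_0)$, and with a.s.\
square integrable paths. Then
\[
\Gamma(\xi,a,F)(t):=e^{tA}\xi+\int_0^te^{(t-s)A}\big[a(s)\,ds+F(s)\,dM(s)\big]
\]
has an adapted modification which is left continuous with right limits.
For $p\geq2$ and every stopping time $\tau\leq T$, it satisfies
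\begin{equation}\label{eq:conv}
\E\sup_{t\leq\tau}|\Gamma(\xi,a,F)(t)|_H^p
\lesssim\E|\xi|_H^p+\E\int_0^\tau\big(|a|_H^p+|F|_2^p\big)\,dt .
\end{equation}
\end{prop}
\begin{proof}
Let $G:=\{(x,y):x>0,\ 0<y<\alpha(x)\}$. Define an isometry
$J:H_0\to L_2(\R^2)$ and a strongly continuous unitary group on
$L_2(\R^2)$ by
\[
J\phi(x,y):=\phi'(x)\chi_G(x,y),\qquad U_th(x,y):=h(x+t,y).
\]
For $t\geq0$ we have $G+(t,0)\subset G$, because $\alpha$ is
increasing. So $U_tJ\phi=Je^{tA}\phi$ on $G$. As $J^*$ annihilates
functions vanishing on $G$ and $J^*J=I$, it follows that
$e^{tA}=J^*U_tJ$ on $H_0$. In particular $e^{tA}$, which fixes the
constants, is strongly continuous on $H$. Moreover,
\[
\Gamma(\xi,a,F)(t)=e^{tA}\xi+J^*U_tY(t),\qquad
Y(t):=\int_0^tU_{-s}J\big[a(s)\,ds+F(s)\,dM(s)\big].
\]
Replacing $Y(t)$ by $Y(t-)$, with $Y(0-):=0$, gives the required
modification. On $[0,\tau]$ its norm is at most
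$|\xi|_H+\sup_t|Y(t\wedge\tau)|$. Now (\ref{eq:conv}) follows from
H\"older's inequality and lemma \ref{lem:max}.
\end{proof}

We always use this modification, which is predictable. By linearity and
(\ref{eq:conv}), its values on $[0,\tau]$ depend only on $\xi$ and on
the restrictions of $a$ and $F$ to $[0,\tau]$. In particular, a local
mild solution remains one if $\tau$ is decreased.

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}
We first estimate the coefficients. Let $\fH$ be the space of locally
absolutely continuous $\nu:\R_+\to K$ with
$|\nu|_\fH:=|\nu'|_\alpha<\infty$ and $\nu(\infty)=0$. Let $\cC$ be the
set of $\nu\in\fH$ such that $\int_0^x\nu\in B_r(K)$ for all $x$. By
(\ref{eq:decay}) we have $|\nu|\lesssim|\nu|_\fH\,\alpha^{-1/3}$
pointwise. Hence, as in \cite[sect.~5.1]{Fil},
\begin{equation}\label{eq:emb}
|\nu|_1\lesssim|\nu|_\fH,\qquad
\big|\,|\nu|\,|\mu|\,\big|_\alpha\lesssim|\nu|_\fH\,|\mu|_\fH
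\qquad\forall\nu,\mu\in\fH .
\end{equation}
The next lemma is what rules out explosion. It is a weighted
Gagliardo--Nirenberg inequality, proved by the usual integration by
parts (cf.\ \cite{Nir}).

\begin{lemma}\label{lem:gn}
If $\nu\in\cC$, then $\big|\,|\nu|^2\big|_\alpha\leq6r|\nu|_\fH$.
\end{lemma}
\begin{proof}
Fix $b\geq0$ and set $V(x):=\int_b^x\nu$. Since $|V|\leq2r$, $V(b)=0$
and $\nu(\infty)=0$,
\[
\int_b^\infty|\nu|^4=\int_b^\infty\ip{V'}{|\nu|^2\nu}
=-\int_b^\infty\ip{V}{(|\nu|^2\nu)'}\leq6r\int_b^\infty|\nu|^2|\nu'| .
\]
Integrate in $b$ against the positive measure on $\R_+$ that gives mass
$\alpha(x)$ to each interval $[0,x]$. This yields
\[
\int_0^\infty|\nu|^4\alpha\leq6r\int_0^\infty|\nu|^2|\nu'|\,\alpha
\leq6r\,\big|\,|\nu|^2\big|_\alpha\,|\nu|_\fH .
\]
The left-hand side is finite by (\ref{eq:emb}), and the claim follows.
\end{proof}

\begin{prop}\label{prop:coef}
Almost surely, for all $t\leq T$ and $u,v\in H$, we have
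$f(t,u)\in H_0$, $B(t,u)\in\cL_2(K,H_0)$, and
\begin{align}
|f(t,u)|_H+|B(t,u)|_2&\lesssim1+|u|_H,\label{eq:growth}\\
|f(t,u)-f(t,v)|_H+|B(t,u)-B(t,v)|_2
&\lesssim(1+|u|_H+|v|_H)^2\,|u-v|_H .\label{eq:lip}
\end{align}
Moreover, $f$ and $B$ map predictable processes to predictable
processes.
\end{prop}
\begin{proof}
By (i) and Fatou's lemma, (ii)--(iv) hold for every $t$ outside a
single $\P$-null set. We fix $(\omega,t)$ and omit it from the
notation. Coordinatewise,
$\Sigma(u)'=\sigma_x(\cdot,u)+\sigma_u(\cdot,u)u'$. So (ii) and (iii)
give, almost everywhere,
\[
|\Sigma(u)'-\Sigma(v)'|
\leq\big(|\beta|+|\gamma|\,|v'|\big)|u-v|_\infty+|\gamma|\,|u'-v'| .
\]
Taking the norm $|\cdot|_\alpha$, and then using (iv) with $v=0$, we
obtain
\begin{equation}\label{eq:Sigma}
|\Sigma(u)'-\Sigma(v)'|_\alpha\lesssim(1+|v|_H)|u-v|_H,\qquad
|\Sigma(u)'|_\alpha\lesssim1+|u|_H .
\end{equation}
By (\ref{eq:decay}), $\Sigma(u)$ has a limit at infinity, and
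(\ref{eq:ball}) forces this limit to be zero. Thus $\Sigma(u)\in\cC$.
For $\nu\in\fH$, the operator $z\mapsto\ip{\nu}{z}$ from $K$ to $H_0$
has squared Hilbert--Schmidt norm
$\sum_k|\ip{\nu'}{e_k}|_\alpha^2=|\nu|_\fH^2$. So (\ref{eq:Sigma})
gives the estimates for $B$.

Let $\nu,\mu\in\cC$ and $Z_\nu(x):=-\int_0^x\nu$. Then
$|Z_\nu-Z_\mu|_\infty\leq|\nu-\mu|_1$ and
\[
g(\nu)'=\ip{\nu'}{D\psi(Z_\nu)}-D^2\psi(Z_\nu)(\nu,\nu).
\]
By proposition \ref{prop:psi} we have $g(\nu)(\infty)=0$,
$|g(\nu)'|\lesssim|\nu'|+|\nu|^2$, and
\[
|g(\nu)'-g(\mu)'|\lesssim|\nu'-\mu'|+(|\nu|+|\mu|)\,|\nu-\mu|
+\big(|\mu'|+|\mu|^2\big)|\nu-\mu|_1 .
\]
Taking the norm $|\cdot|_\alpha$ and using (\ref{eq:emb}) and lemma
\ref{lem:gn}, we get
\[
|g(\nu)|_H\lesssim|\nu|_\fH,\qquad
|g(\nu)-g(\mu)|_H\lesssim(1+|\nu|_\fH+|\mu|_\fH)\,|\nu-\mu|_\fH .
\]
Together with (\ref{eq:Sigma}), this gives the estimates for $f$.

Finally, point evaluations span a dense subspace of the dual of $H$, so
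they generate its Borel $\sigma$-algebra. Predictability can therefore
be checked for each fixed $x$, where it follows from the measurability
of $\sigma$.
\end{proof}

From now on we omit the time variable in $f$ and $B$.

\begin{proof}[Proof of theorem \ref{thm:main}]
\emph{Uniqueness and dependence on the datum.} Let $(u,\tau)$ and
$(v,\tau)$ be local mild solutions with $p$-integrable data $u_0$ and
$v_0$. We apply Gronwall's lemma after a standard time change. The
process
\[
\Lambda(t):=\int_0^t(1+|u|_H+|v|_H)^{2p}\,ds,\qquad t\leq\tau,
\]
is finite, continuous and strictly increasing. Define stopping times by
$\theta_\rho:=\Lambda^{-1}(\rho\wedge\Lambda(\tau))$ for $\rho\geq0$,
and put $w(\rho):=\E\sup_{t\leq\theta_\rho}|u(t)-v(t)|_H^p$. By
(\ref{eq:conv}),
\[
w(\rho)\lesssim\E|u_0-v_0|_H^p
+\E\int_0^{\theta_\rho}\big(|f(u)-f(v)|_H^p+|B(u)-B(v)|_2^p\big)\,dt .
\]
The last integral is at most $N\rho$ by (\ref{eq:growth}), so $w$ is
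finite. By (\ref{eq:lip}), it is also at most
\[
N\int_0^{\theta_\rho}|u-v|_H^p\,d\Lambda
\leq N\int_0^\rho|u(\theta_\lambda)-v(\theta_\lambda)|_H^p\,d\lambda .
\]
Thus $w(\rho)\leq N\E|u_0-v_0|_H^p+N\int_0^\rho w$, and therefore
$w(\rho)\leq Ne^{N\rho}\,\E|u_0-v_0|_H^p$. If $\Lambda(\tau)\leq R$,
then $\theta_R=\tau$ and we obtain (\ref{eq:dep}). If $u_0=v_0$, letting
$\rho\to\infty$ gives $u=v$ on $[0,\tau]$. It remains to prove (a).

\smallskip
\emph{Existence.} We use the customary truncation (cf.\ \cite{BZ,FPT}).
The nearest point projection $\pi_n$ of $H$ onto $B_n(H)$ is
$1$-Lipschitz and fixes $0$. For $u\in\mathbb H_p(T)$ set
\[
\F_nu:=\Gamma\big(u_0,f(\pi_nu),B(\pi_nu)\big),\qquad
\|u\|_{p,t}^p:=\E\sup_{s\leq t}|u(s)|_H^p .
\]
By (\ref{eq:conv}), (\ref{eq:growth}) and (\ref{eq:lip}),
\begin{align*}
\|\F_nu\|_{p,t}^p&\leq N\Big(1+\E|u_0|_H^p+\int_0^t\|u\|_{p,s}^p\,ds\Big),\\
\|\F_nu-\F_nv\|_{p,t}^p&\leq N_n\int_0^t\|u-v\|_{p,s}^p\,ds,
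\end{align*}
where $N_n$ depends on $n$ but $N$ does not. So $\F_n$ maps
$\mathbb H_p(T)$ into itself, and its $j$-th iterate has Lipschitz
constant at most $((N_nT)^j/j!)^{1/p}$, which is less than one for
large $j$. Hence $\F_n$ has a fixed point $u^n$. Gronwall's lemma gives
\begin{equation}\label{eq:apriori}
\sup_n\|u^n\|_p^p\lesssim1+\E|u_0|_H^p .
\end{equation}

Let $\tau_n:=\inf\{t:|u^n(t)|_H>n\}\wedge T$. Since $\pi_nu^n=u^n$ on
$[0,\tau_n)$, the pair $(u^n,\tau_n)$ is a local mild solution. By the
first part of the proof, $u^n=u^l$ on $[0,\tau_n\wedge\tau_l]$. The
probabilities $\P(\tau_n<T)\leq n^{-p}\|u^n\|_p^p$ are summable, so
almost surely $\tau_n=T$ for all large $n$. The paths of $u^n$ are
therefore eventually independent of $n$. Their limit $u$ is
predictable, and it obeys the bound in (a) by (\ref{eq:apriori}) and
Fatou's lemma. On each $[0,\tau_n]$ we have
$u=u^n=\Gamma(u_0,f(u),B(u))$. So $u$ is a mild solution on $[0,T]$.
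\end{proof}

\section{Examples}\label{sec:ex}
\subsection{One dimensional noise}\label{ssec:poisson}
This example shows that the Lipschitz estimate has to be localized. Let
$K=\R$, $\alpha(x)=e^x$, $\sigma(t,x,u)=e^{-x}\sin u$ and
$M(t)=P(t)-t$, where $P$ is a standard Poisson process with first jump
time $\tau$. All hypotheses hold with $r=1$.

Take a deterministic $u_0\in H$ supported in $[1,2]$, with
$|u_0|_\infty\leq1/2$ and $L:=|u_0|_H\geq1$. Such functions exist with
$L$ arbitrarily large. Let $v_0:=u_0+\pi$, and let $u,v$ be the
corresponding solutions. For $t\leq\tau\wedge T$,
\[
u(t)=e^{tA}u_0+\int_0^te^{(t-s)A}\big[f(u(s))-\Sigma(u(s))\big]\,ds,
\]
and likewise for $v$. The integrand is bounded by $N$ in the supremum
norm and by $N(1+|u(s)|_H)$ in $H$. Using Gronwall's lemma for the last
inequality, we get
\[
|u(t)|_\infty\leq\tfrac12+Nt,\quad|v(t)-\pi|_\infty\leq\tfrac12+Nt,\quad
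|u(t)-e^{tA}u_0|_H\leq NLt .
\]
Also $|e^{-x}(e^{tA}u_0)'|_\alpha\geq e^{-2}L$ for $t\leq1$, and
$e^{-2}>1/8$. So there is $t_0\in(0,T)$, independent of $u_0$, such
that on $\{\tau\leq t_0\}$ the curves $a:=u(\tau)$ and $b:=v(\tau)$
satisfy
\[
\cos a-\cos b\geq2\cos1>1,\qquad|e^{-x}a'|_\alpha\geq L/8 .
\]
The jump of $u-v$ at $\tau$ is $h:=e^{-x}(\sin a-\sin b)$, and
\[
h'=e^{-x}\big[(\cos a-\cos b)a'+(a'-b')\cos b-(\sin a-\sin b)\big].
\]
With $W:=\sup_{t\leq T}|u(t)-v(t)|_H$, it follows that
$2W\geq|h|_H\geq L/8-W-2$ on an event of probability $1-e^{-t_0}$. Thus
$\|u-v\|_p\to\infty$ as $L\to\infty$, while $|u_0-v_0|_H=\pi$.

\subsection{Infinitely many Poisson noises}
The moment condition we dropped is not a consequence of (\ref{eq:exp}).
For $k\geq3$, let $P_k$ be independent Poisson processes with
intensities $\lambda_k$, and set
\[
M(t):=\sum_{k\geq3}a_k\big(P_k(t)-\lambda_kt\big)e_k,\qquad
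a_k:=\sqrt{\log k},\qquad
\lambda_k:=\frac1{k(\log k)^2(\log\log k)^2}.
\]
Since $\sum_k\lambda_ka_k^2<\infty$, this is a square integrable L\'evy
martingale in $K$. We have
\[
\psi(\zeta)\leq\sum_k\lambda_k\big(e^{a_k\ip{\zeta}{e_k}}-1-a_k\ip{\zeta}{e_k}\big)
\leq|\zeta|^2\sup_k\lambda_ka_k^2e^{a_k|\zeta|}<\infty,
\]
so (\ref{eq:exp}) holds for every $r$. On the other hand,
$\int_K|x|^p\,m(dx)=\sum_k\lambda_ka_k^p=\infty$ for every $p>2$.
Theorem \ref{thm:main} covers this noise for all $p\geq2$, whereas the
theorem of \cite{Mar} covers it only for $p=2$.

\section{Conclusions}
Well-posedness of (\ref{eq:mus}) follows from Doob's inequality and
Banach's fixed point theorem once three features of the model are used
directly: the exponential moment of the noise, the monotonicity of the
weight, and the bound (\ref{eq:ball}) on the integrated volatility.
Because the argument relies on these features, it does not replace the
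abstract results of \cite[sect.~3]{Mar}, which allow general semigroups
and noises. For Musiela's equation under the hypotheses of \cite{Mar},
it shows that global solutions already exist in $H$, so no change of
state space is needed.

\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}

\bibitem{BZ}
M.~Barski and J.~Zabczyk, \emph{Heath-Jarrow-Morton-Musiela equation
with L\'evy perturbation}, J. Differential Equations \textbf{253}
(2012), no.~9, 2657--2697.

\bibitem{Fil}
D.~Filipovi\'c, \emph{Consistency problems for Heath-Jarrow-Morton
interest rate models}, Lecture Notes in Math., vol.~1760, Springer,
Berlin, 2001.

\bibitem{FilTap}
D.~Filipovi\'c and S.~Tappe, \emph{Existence of L\'evy term structure
models}, Finance Stoch. \textbf{12} (2008), no.~1, 83--115.

\bibitem{FTT}
D.~Filipovi\'c, S.~Tappe, and J.~Teichmann, \emph{Term structure models
driven by Wiener processes and Poisson measures: existence and
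positivity}, SIAM J. Financial Math. \textbf{1} (2010), 523--554.
arXiv:0905.1413.

\bibitem{FPT}
C.~Fontana, E.~Platen, and S.~Tappe, \emph{Real-world models for
multiple term structures: a unifying HJM semimartingale framework},
arXiv:2411.01983.

\bibitem{HauSei}
E.~Hausenblas and J.~Seidler, \emph{A note on maximal inequality for
stochastic convolutions}, Czechoslovak Math. J. \textbf{51} (2001),
no.~4, 785--790.

\bibitem{KR}
T.~Kosmala and M.~Riedle, \emph{Stochastic integration with respect to
cylindrical L\'evy processes by $p$-summing operators},
arXiv:1912.04029.

\bibitem{Mar}
C.~Marinelli, \emph{Local well-posedness of Musiela's SPDE with L\'evy
noise}, Math. Finance \textbf{20} (2010), no.~3, 341--363.
arXiv:0704.2380.

\bibitem{MR}
C.~Marinelli and M.~R\"ockner, \emph{On maximal inequalities for purely
discontinuous martingales in infinite dimensions}, S\'eminaire de
Probabilit\'es XLVI, Lecture Notes in Math., vol.~2123, Springer, 2014.
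arXiv:1308.2648.

\bibitem{Met}
M.~M\'etivier, \emph{Semimartingales}, de Gruyter, Berlin, 1982.

\bibitem{Nir}
L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann.
Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Nov}
A.~A. Novikov, \emph{On discontinuous martingales}, Theory Probab.
Appl. \textbf{20} (1975), 11--26.

\bibitem{PZ}
S.~Peszat and J.~Zabczyk, \emph{Stochastic partial differential
equations with L\'evy noise}, Cambridge University Press, 2007.

\bibitem{Sato}
K.~Sato, \emph{L\'evy processes and infinitely divisible
distributions}, Cambridge University Press, 1999.

\bibitem{Teh}
M.~Tehranchi, \emph{A note on invariant measures for HJM models},
Finance Stoch. \textbf{9} (2005), no.~3, 389--398.

\end{thebibliography}
\end{document}
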